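\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\proofend}{\hfill $\Box$}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Per}{\operatorname{Per}}

\numberwithin{equation}{section}

\title{The pointwise BBM formula: a characterization of the admissible mollifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

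\maketitle

\begin{abstract}
Let $1\le q<p<\infty$. We give a necessary and sufficient condition on a sequence of radial mollifiers for the pointwise Bourgain--Brezis--Mironescu formula with exponent $p$ to hold almost everywhere for all functions in $W^{1,q}_{\loc}(\mR^d)$, or in $BV_{\loc}(\mR^d)$ when $q=1$. Every sequence satisfies the condition if and only if $p(d-q)\le q(d-1)$. This answers a question of H.~Brezis and H.-M.~Nguyen in the negative. We also obtain a criterion for mollifiers which are not radial.
\end{abstract}

\section{Introduction}

We begin with the BBM formula and its pointwise form. Let $d\ge2$ and let $(\rho_n)_{n\ge1}$ be radial mollifiers, that is, measurable functions on $(0,\infty)$ with
\begin{equation}\label{rho1}
\rho_n\ge0,\qquad \int_0^\infty\rho_n(t)t^{d-1}\,dt=1,
\end{equation}
\begin{equation}\label{rho2}
\lim_{n\to\infty}\int_\delta^\infty\rho_n(t)t^{d-1}\,dt=0\quad\text{for every }\delta>0.
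\end{equation}
Since we work in local spaces, we also require, as in \cite{BN}, that
\begin{equation}\label{rho3}
\rho_n(t)=0\quad\text{for }t>1
\end{equation}
(this is removed in Remark~\ref{rem-support}). For $1\le p<\infty$ and $u\in L^1_{\loc}(\mR^d)$, put
$$
D_{n,p}(u)(x)=\int_{\mR^d}\frac{|u(x+h)-u(x)|^p}{|h|^p}\rho_n(|h|)\,dh,
\qquad \gamma_{d,p}=\int_{\mS^{d-1}}|\sigma_1|^p\,d\sigma .
$$
The formula of J.~Bourgain, H.~Brezis, and P.~Mironescu \cite{BBM} says that $\int D_{n,p}(u)\to\gamma_{d,p}\int|\nabla u|^p$ for $u\in W^{1,p}(\mR^d)$. For $p=1$ it was extended to $BV$ by J.~D\'avila \cite{Davila}.

For $u\in BV_{\loc}(\mR^d)$, let $\nabla^{ac}u$ be the density of the absolutely continuous part of $\nabla u$, so that $\nabla^{ac}u=\nabla u$ for Sobolev functions, and put
$$
T_{n,p}(u)(x)=\int_{\mR^d}\frac{|u(x+h)-u(x)-\nabla^{ac}u(x)\cdot h|^p}{|h|^p}\rho_n(|h|)\,dh .
$$
H.~Brezis and H.-M.~Nguyen \cite[Theorems 1 and 2]{BN} proved that
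\begin{equation}\label{limT}
\lim_{n\to\infty}T_{n,p}(u)(x)=0\quad\text{for a.e. }x\in\mR^d
\end{equation}
if $u\in W^{1,p}_{\loc}(\mR^d)$, or if $p=1$ and $u\in BV_{\loc}(\mR^d)$. By Minkowski's inequality, \eqref{limT} implies the pointwise BBM formula
\begin{equation}\label{limD}
\lim_{n\to\infty}D_{n,p}(u)(x)=\gamma_{d,p}|\nabla^{ac}u(x)|^p\quad\text{for a.e. }x\in\mR^d .
\end{equation}

Both statements make sense for $u\in W^{1,q}_{\loc}(\mR^d)$ with $q<p$. D.~Spector \cite[Theorem 1.7]{Spector} had proved them for non-increasing $\rho_n$, when $q\ge d$, or $q<d$ and $p\le q^*=qd/(d-q)$. For $q=1$, Brezis and Nguyen \cite[Theorem 3]{BN} settled the one-dimensional case and gave a counterexample for $p>d/(d-1)$. They asked whether monotonicity is needed when $p\le d/(d-1)$ \cite[Remark 5]{BN}.

Here we determine, for all $1\le q<p<\infty$, the sequences $(\rho_n)$ for which \eqref{limT} and \eqref{limD} hold throughout $W^{1,q}_{\loc}(\mR^d)$. For $N\ge1$ and $s>0$, define
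\begin{equation}\label{defPhi}
\Phi_{N,s}(x)=\frac1{|x|}\Big(s^{d-1}\sup_{n\ge N}\int_{|x|-s}^{|x|+s}\rho_n(t)\,dt\Big)^{1/p}\quad\text{if }|x|>2s,
\end{equation}
and $\Phi_{N,s}(x)=0$ if $|x|\le2s$. Our main result is

\begin{theorem}\label{thm1}
Let $d\ge2$ and $1\le q<p<\infty$. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] There exist $N$ and $K$ such that
\begin{equation}\label{cond}
\big|\{x\in\mR^d;\ \Phi_{N,s}(x)>\lambda\}\big|\le K\,\frac{s^{d-q}}{\lambda^q}\quad\text{for all }s>0,\ \lambda>0 .
\end{equation}
\item[(ii)] There exist $N$ and $K'$ such that, for all $u\in W^{1,q}(\mR^d)$ and $\lambda>0$,
\begin{equation}\label{weak}
\Big|\Big\{x\in\mR^d;\ \sup_{n\ge N}D_{n,p}(u)(x)>\lambda^p\Big\}\Big|\le\frac{K'}{\lambda^q}\int_{\mR^d}|\nabla u|^q .
\end{equation}
\item[(iii)] Every $u\in W^{1,q}_{\loc}(\mR^d)$ satisfies \eqref{limT}.
\item[(iv)] Every $u\in W^{1,q}_{\loc}(\mR^d)$ satisfies \eqref{limD}.
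\end{enumerate}
If they fail, then all $u$ in a dense $G_\delta$ subset of $W^{1,q}(\mR^d)$ satisfy
\begin{equation}\label{div}
\limsup_{n\to\infty}D_{n,p}(u)(x)=+\infty\quad\text{for a.e. }x\in\mR^d .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{cond} amounts to testing \eqref{weak} on a single bump of height one and radius about $s$. For one fixed measure $\mu$, with $q<d$ and $q<p$, theorems of V.~Maz'ya and D.~R.~Adams (see \cite[Section 1.4]{Mazya}) say that $\|u\|_{L^p(\mu)}\le C\|\nabla u\|_{L^q}$ can be tested on such bumps. Theorem~\ref{thm1} is an analogue for a maximal operator, where the measure changes with $x$. Radial symmetry matters here: without it, bumps still suffice for $q=1$, but they need not suffice for $q=2$. Theorem~\ref{thm4} gives the criterion which replaces \eqref{cond} in that setting.
\end{remark}

Checking \eqref{cond} leads to the sharp ranges of exponents.

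\begin{theorem}\label{thm2}
Let $d\ge2$ and $1\le p,q<\infty$.
\begin{enumerate}
\item If $p(d-q)\le q(d-1)$, then \eqref{limT} and \eqref{limD} hold for every $(\rho_n)$ and every $u\in W^{1,q}_{\loc}(\mR^d)$.
\item If $p(d-q)>q(d-1)$ and $\rho_n$ is the multiple of $\one_{(1/(n+1),\,1/n)}$ which satisfies \eqref{rho1}, then \eqref{div} holds for some $u\in W^{1,q}(\mR^d)$.
\item If $q<d$, $p\le q^*$, and
\begin{equation}\label{major}
\sup_{R>0}\int_R^{2R}\sup_n\rho_n(t)\,t^{d-1}\,dt<\infty,
\end{equation}
then \eqref{limT} and \eqref{limD} hold for every $u\in W^{1,q}_{\loc}(\mR^d)$. Every sequence of radial mollifiers has a subsequence which satisfies \eqref{major}.
\item If $q<d$ and $p>q^*$, then for every $(\rho_n)$ there is $u\in W^{1,q}(\mR^d)$ satisfying \eqref{div}.
\end{enumerate}
\end{theorem}

\begin{remark}
By parts 1 and 2, the hypothesis $u\in W^{1,p}_{\loc}$ in \cite[Theorem 1]{BN} can be weakened to $u\in W^{1,q}_{\loc}$ with $q=dp/(d+p-1)$, and this $q$ is optimal. Part 2 with $q=1$ shows that the answer to the question in \cite[Remark 5]{BN} is negative for every $p>1$: monotonicity cannot simply be dropped. Part 3 contains Spector's theorem for $q<d$, because a non-increasing $\rho_n$ satisfies $\rho_n(t)\le d\,t^{-d}$. Every exponent between $q(d-1)/(d-q)$ and $q^*$ is the threshold for some sequence; see Section~\ref{sect-dil}.
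\end{remark}

\begin{remark}
The number $q(d-1)/(d-q)$ is the exponent of the Sobolev trace inequality. Part 1 alone can also be deduced from that inequality and Yu.~G.~Reshetnyak's theorem \cite{Resh} on differentiability in the Sobolev norm. Trace inequalities were used by P.~Haj\l asz and Z.~Liu \cite{HL} to bound maximal averages of Sobolev functions over spheres. For integrated BBM formulas with two exponents, see \cite[Theorem 1.8]{Spector} and \cite{Mohanta}.
\end{remark}

No further condition is needed to pass from $W^{1,1}$ to $BV$.

\begin{theorem}\label{thm3}
Let $d\ge2$ and $1<p<\infty$, and assume that \eqref{cond} holds with $q=1$. Then \eqref{limT} and \eqref{limD} hold for every $u\in BV_{\loc}(\mR^d)$. Moreover, \eqref{weak} holds with $q=1$ for every $u\in BV(\mR^d)$, where $\int|\nabla u|$ is the total variation.
\end{theorem}

The sufficiency of \eqref{cond} is proved in Section~\ref{sect-Sob} for $q>1$, and in Section~\ref{sect-BV}, together with Theorem~\ref{thm3}, for $q=1$. Section~\ref{sect-div} completes the proof of Theorem~\ref{thm1}. The last section contains the proof of Theorem~\ref{thm2} and the results on rescaled and non-radial mollifiers.

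\section{Almost everywhere convergence in the case $q>1$}\label{sect-Sob}

The letters $C$ and $c$ stand for positive constants depending only on $d$, $p$, and $q$, and $M$ is the Hardy--Littlewood maximal operator. Integrals over spheres are taken with respect to surface measure. Dyadic cubes are half-open. A cube $Q$ has side $\ell(Q)$, center $z_Q$, and diameter $s_Q$, and $\langle f\rangle_Q$ is the mean of $f$ over $Q$.

Given a set $A\subset\mR^d$ of finite measure, let $\cF(A)$ be the family of maximal dyadic cubes $Q$ with $|Q\cap A|>2^{-d-1}|Q|$. These cubes are disjoint and cover almost all of $A$. By maximality,
\begin{equation}\label{CZ}
2^{-d-1}|Q|<|Q\cap A|\le\tfrac12|Q|\quad\text{for }Q\in\cF(A).
\end{equation}
Let $\cD(A)$ be the family of all dyadic cubes contained in some cube of $\cF(A)$.

The assumption $q<p$ enters through the following known fact (cf.\ \cite{STW}).

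\begin{lemma}\label{lem-sum}
Let $0<\theta<1$, and let $f_j\ge0$ be measurable functions with $|\{f_j>t\}|\le k_jt^{-\theta}$ for all $t>0$. Then
$$
\Big|\Big\{\sum_jf_j>t\Big\}\Big|\le\frac{t^{-\theta}}{1-\theta}\sum_jk_j\quad\text{for all }t>0 .
$$
\end{lemma}

\noindent{\bf Proof.} Where $\sum_jf_j>t$, we have $\sum_j\min(f_j,t)\ge t$. Since $\int\min(f_j,t)\le k_jt^{1-\theta}/(1-\theta)$, Chebyshev's inequality gives the result. \proofend

\medskip
The next lemma is the key estimate. Its point is that the numbers $a_Q$ do not depend on the sphere. The duality step is a variant of known estimates for dyadic sums; compare \cite{COV}.

\begin{lemma}\label{lem-sphere}
Let $1<p,q<\infty$, $|A|<\infty$, and $\cD=\cD(A)$. Let $c_Q\ge0$, $Q\in\cD$, satisfy $\sum c_Q^q\ell(Q)^{d-q}<\infty$. There exist $a_Q\ge0$, $Q\in\cD$, such that
\begin{equation}\label{sph1}
\sum_{Q\in\cD}a_Q^q\,\ell(Q)^{d-q}\le C\sum_{Q\in\cD}c_Q^q\,\ell(Q)^{d-q}
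\end{equation}
and, for every sphere $\Sigma\subset\mR^d$,
\begin{equation}\label{sph2}
\int_\Sigma\Big(\sum_{Q\in\cD}c_Q\one_Q\Big)^p\le C\sum_{Q\in\cD,\ Q\cap\Sigma\ne\emptyset}a_Q^p\,\ell(Q)^{d-1}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $\cD_i(Q)$ be the set of dyadic subcubes of $Q$ of side $2^{-i}\ell(Q)$, and define
$$
a_Q=\sum_{i=0}^\infty\Big(2^{-i(d-1)}\sum_{P\in\cD_i(Q)}c_P^q\Big)^{1/q}.
$$
For fixed $i$, a cube $P$ belongs to $\cD_i(Q)$ for at most one $Q$, and then $\ell(Q)=2^i\ell(P)$. Minkowski's inequality therefore gives
$$
\Big(\sum_Qa_Q^q\,\ell(Q)^{d-q}\Big)^{1/q}\le\sum_{i=0}^\infty2^{-i(q-1)/q}\Big(\sum_Pc_P^q\,\ell(P)^{d-q}\Big)^{1/q}.
$$
Since $q>1$, this is \eqref{sph1}.

A sphere $\Sigma$ is the union of $2d$ graphs over subsets of coordinate hyperplanes, each with Lipschitz constant at most $\sqrt d$. Hence there is $C_0=C_0(d)$ such that $\Sigma\cap Q$ has area at most $C_0\ell(Q)^{d-1}$, and $\Sigma$ meets at most $C_02^{i(d-1)}$ cubes of $\cD_i(Q)$. By H\"older's inequality in each generation,
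\begin{equation}\label{sph3}
\sum_{P\subset Q,\ P\cap\Sigma\ne\emptyset}c_P\,\ell(P)^{d-1}\le C\,a_Q\,\ell(Q)^{d-1}\quad\text{for }Q\in\cD .
\end{equation}

Let $p'=p/(p-1)$, and let $\psi\ge0$ satisfy $\int_\Sigma\psi^{p'}\le1$. Set $\psi_Q=\ell(Q)^{1-d}\int_{\Sigma\cap Q}\psi$. For $\tau>0$, let $\cG_\tau$ be the family of maximal elements of $\{Q\in\cD;\ \psi_Q>\tau\}$. Its cubes are disjoint. For each of them,
$$
\tau\,\ell(Q)^{d-1}<\int_{\Sigma\cap Q\cap\{\psi>\tau/(2C_0)\}}\psi+\frac\tau2\,\ell(Q)^{d-1},
$$
and so
\begin{equation}\label{sph4}
\sum_{Q\in\cG_\tau}\ell(Q)^{d-1}\le\frac2\tau\int_{\Sigma\cap\{\psi>\tau/(2C_0)\}}\psi .
\end{equation}
Let $w_Q$ be the length of the interval $I_Q=\{\tau>0;\ Q\in\cG_\tau\}$. It is zero unless $Q$ meets $\Sigma$. As $\tau^{p'-1}$ is increasing, $w_Q^{p'}\le p'\int_{I_Q}\tau^{p'-1}d\tau$. It follows from \eqref{sph4} and Fubini's theorem that
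\begin{equation}\label{sph5}
\sum_Qw_Q^{p'}\ell(Q)^{d-1}\le2p'\int_\Sigma\psi\int_0^{2C_0\psi}\tau^{p'-2}\,d\tau\le C .
\end{equation}
Each $P\in\cD$ with $\psi_P>\tau$ meets $\Sigma$ and lies in a cube of $\cG_\tau$. Thus, by \eqref{sph3},
\begin{align*}
\int_\Sigma\psi\sum_Pc_P\one_P&=\int_0^\infty\sum_{P:\ \psi_P>\tau}c_P\,\ell(P)^{d-1}\,d\tau\\
&\le C\int_0^\infty\sum_{Q\in\cG_\tau}a_Q\,\ell(Q)^{d-1}\,d\tau=C\sum_{Q\cap\Sigma\ne\emptyset}a_Qw_Q\,\ell(Q)^{d-1}.
\end{align*}
We apply H\"older's inequality and \eqref{sph5}, and take the supremum over $\psi$. This gives \eqref{sph2}. \proofend

\begin{lemma}\label{lem-dec}
Let $1<p,q<\infty$ and $|A|<\infty$. Let $b\in W^{1,q}_{\loc}(\mR^d)$ vanish outside $A$, with $\nabla b\in L^q(\mR^d)$. There are countably many cubes $Q_j\in\cD(A)$ and numbers $a_j\ge0$ such that
\begin{equation}\label{dec1}
\sum_ja_j^q\,\ell(Q_j)^{d-q}\le C\int_{\mR^d}|\nabla b|^q
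\end{equation}
and, for every $x\in\mR^d$ and a.e. $t>0$,
\begin{equation}\label{dec2}
\int_{\partial B(x,t)}|b|^p\le C\sum_{j:\ Q_j\cap\partial B(x,t)\ne\emptyset}a_j^p\,\ell(Q_j)^{d-1}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Put $f=|\nabla b|$. By \eqref{CZ}, $b$ vanishes on at least half of each $Q\in\cF(A)$, so Poincar\'e's inequality gives $|\langle b\rangle_Q|\le C\ell(Q)\langle f\rangle_Q$ for these cubes. It also gives $|\langle b\rangle_{Q'}-\langle b\rangle_Q|\le C\ell(Q)\langle f\rangle_Q$ whenever $Q'$ is a dyadic child of a cube $Q$. Summing along the cubes which contain a Lebesgue point, we obtain
$$
|b(y)|\le C\sum_{Q\in\cD(A),\ Q\ni y}\ell(Q)\langle f\rangle_Q\quad\text{for a.e. }y .
$$
For $k\in\mZ$, let $\cP_k$ be the family of maximal elements of $\{Q\in\cD(A);\ \langle f\rangle_Q>2^k\}$. The cubes in the last sum with $2^k<\langle f\rangle_Q\le2^{k+1}$, if there are any, lie in the cube $P\in\cP_k$ containing $y$. They contribute at most $2^{k+2}\ell(P)$. Hence
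\begin{equation}\label{dec3}
|b|\le C\sum_{P\in\cD(A)}c_P\one_P\quad\text{a.e.},\qquad\text{where }c_P=\ell(P)\sum_{k:\ P\in\cP_k}2^k .
\end{equation}
The sum defining $c_P$ is at most twice its largest term, and the cubes of $\cP_k$ are disjoint. By the maximal theorem,
$$
\sum_Pc_P^q\,\ell(P)^{d-q}\le2^q\sum_k2^{kq}\sum_{P\in\cP_k}|P|\le2^q\sum_k2^{kq}\big|\{Mf>c2^k\}\big|\le C\int_{\mR^d}f^q .
$$
For every $x$, inequality \eqref{dec3} holds almost everywhere on $\partial B(x,t)$ for a.e. $t$. It remains to apply Lemma~\ref{lem-sphere}. \proofend

\medskip
\noindent{\bf Proof of Theorem~\ref{thm1}: (i) implies (ii) and (iii) when $q>1$.} In view of \eqref{rho3}, we may multiply by a cut-off function and assume that $u\in W^{1,q}(\mR^d)$. Fix $\lambda>0$.

\smallskip
{\it Step 1: Lipschitz truncation.} We use the classical inequality
\begin{equation}\label{lip}
|u(x)-u(y)|\le C|x-y|\big(M(|\nabla u|)(x)+M(|\nabla u|)(y)\big),
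\end{equation}
valid for $x,y$ outside a null set $Z$, both for Sobolev and for $BV$ functions (see, e.g., \cite[Section 6.6]{EG} and the proof of \cite[Theorem 5.34]{AFP}). Let
$$
A=Z\cup\{M(|\nabla u|)>\lambda\},\qquad\Omega=A\cup\bigcup_{Q\in\cF(A)}B(z_Q,3s_Q).
$$
By \eqref{CZ} and the weak type estimate for $M$,
\begin{equation}\label{Omega}
|\Omega|\le C|A|\le\frac C{\lambda^q}\int_{\mR^d}|\nabla u|^q .
\end{equation}
By \eqref{lip}, the restriction of $u$ to $\mR^d\setminus A$ extends to a $C\lambda$-Lipschitz function $g$ on $\mR^d$. The function $b=u-g$ vanishes outside $A$, and $\nabla g=\nabla u$ a.e. outside $A$. Since $|\nabla g|\le C\lambda$ on $A$, we deduce from \eqref{Omega} that
\begin{equation}\label{gradb}
\int_{\mR^d}|\nabla b|^q\le C\int_{\mR^d}|\nabla u|^q .
\end{equation}

\smallskip
{\it Step 2: Estimate of $D_{n,p}(b)$.} Take $Q_j$ and $a_j$ from Lemma~\ref{lem-dec}, and let $z_j$ and $s_j$ be the center and the diameter of $Q_j$. Let $x\notin\Omega$. Then $b(x)=0$ and $r_j:=|x-z_j|>2s_j$ for all $j$. If $\partial B(x,t)$ meets $Q_j$, then $|t-r_j|<s_j$, and in particular $t>r_j/2$. Using polar coordinates and \eqref{dec2}, we obtain
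\begin{equation}\label{key}
D_{n,p}(b)(x)=\int_0^\infty\frac{\rho_n(t)}{t^p}\Big(\int_{\partial B(x,t)}|b|^p\Big)dt\le C\sum_j\frac{a_j^p\,s_j^{d-1}}{r_j^p}\int_{r_j-s_j}^{r_j+s_j}\rho_n(t)\,dt .
\end{equation}
For $n\ge N$, the series on the right is dominated term by term by
$$
H(x)=\sum_ja_j^p\,\Phi_{N,s_j}(x-z_j)^p .
$$
By \eqref{cond}, the $j$-th term of $H$ exceeds $t$ on a set of measure at most $Ka_j^qs_j^{d-q}t^{-q/p}$. Lemma~\ref{lem-sum} with $\theta=q/p$, \eqref{dec1}, and \eqref{gradb} yield
\begin{equation}\label{Hweak}
|\{H>t\}|\le CK\,t^{-q/p}\int_{\mR^d}|\nabla u|^q\quad\text{for all }t>0 .
\end{equation}
In particular, $H$ is finite a.e. Each term of the series in \eqref{key} tends to $0$ as $n\to\infty$, by \eqref{rho2}. Dominated convergence for series now gives
\begin{equation}\label{Db}
\lim_{n\to\infty}D_{n,p}(b)(x)=0\quad\text{for a.e. }x\notin\Omega .
\end{equation}

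\smallskip
{\it Step 3: Conclusion.} For $x\notin\Omega$ and $n\ge N$, we have
$$
D_{n,p}(u)(x)\le C D_{n,p}(g)(x)+CD_{n,p}(b)(x)\le C\lambda^p+CH(x).
$$
Thus $\sup_{n\ge N}D_{n,p}(u)\le C\lambda^p$ outside $\Omega\cup\{H>\lambda^p\}$. As $\lambda$ is arbitrary, (ii) follows from \eqref{Omega} and \eqref{Hweak}.

At a.e. $x\notin\Omega$, the function $g$ is differentiable by Rademacher's theorem, and $\nabla g(x)=\nabla u(x)$. At such a point,
$$
T_{n,p}(u)(x)\le C\,T_{n,p}(g)(x)+C\,D_{n,p}(b)(x).
$$
The quotient $|g(x+h)-g(x)-\nabla g(x)\cdot h|/|h|$ is bounded and tends to $0$ with $h$, so $T_{n,p}(g)(x)\to0$. By \eqref{Db}, $T_{n,p}(u)\to0$ a.e. outside $\Omega$. Letting $\lambda\to\infty$ in \eqref{Omega} gives (iii). \proofend

\section{Almost everywhere convergence in the BV case}\label{sect-BV}

The preceding proof used $q>1$ only through Lemma~\ref{lem-dec}. Its replacement is a dyadic form of the boxing inequality of W.~Gustin \cite{Gustin}, applied to level sets in the usual way.

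\begin{lemma}\label{lem-box}
Let $p\ge1$ and $|A|<\infty$. Let $b\in BV_{\loc}(\mR^d)$ vanish outside $A$ and have finite total variation. There are countably many cubes $Q_j\in\cD(A)$, possibly with repetitions, and numbers $a_j\ge0$ such that
\begin{equation}\label{box}
\sum_ja_j\,\ell(Q_j)^{d-1}\le C\int_{\mR^d}|\nabla b|\qquad\text{and}\qquad|b|^p\le\sum_ja_j^p\one_{Q_j}\quad\text{a.e.}
\end{equation}
\end{lemma}

\noindent{\bf Proof.} For $k\in\mZ$, choose $t_k\in(2^{k-1},2^k)$ such that $E_k=\{|b|>t_k\}$ satisfies
$$
2^{k-1}\Per(E_k)\le\int_{2^{k-1}}^{2^k}\Per(\{|b|>t\})\,dt .
$$
By the coarea formula, $\sum_k2^k\Per(E_k)\le2\int|\nabla b|$. Since $E_k\subset A$, we have $\cF(E_k)\subset\cD(A)$. By \eqref{CZ} and the relative isoperimetric inequality, the perimeter of $E_k$ in the interior of a cube $Q\in\cF(E_k)$ is at least $c\,\ell(Q)^{d-1}$. Therefore
$$
\sum_k2^{k+1}\sum_{Q\in\cF(E_k)}\ell(Q)^{d-1}\le C\int_{\mR^d}|\nabla b| .
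$$
Almost every point at which $2^k\le|b|<2^{k+1}$ lies in a cube of $\cF(E_k)$. We obtain \eqref{box} by listing the cubes of all the families $\cF(E_k)$, with coefficient $2^{k+1}$ for those of $\cF(E_k)$. \proofend

\medskip
\noindent{\bf Proof of Theorem~\ref{thm3}.} By \eqref{rho3}, we may assume that $u\in BV(\mR^d)$. Define $A$, $\Omega$, $g$, and $b$ as in Step 1 of Section~\ref{sect-Sob}, using the maximal function of the measure $|\nabla u|$. Then \eqref{Omega} holds with $q=1$. The approximate gradient of a $BV$ function exists and equals $\nabla^{ac}$ almost everywhere \cite[Theorem 3.83]{AFP}. Since $u=g$ outside $A$, it follows that $\nabla g=\nabla^{ac}u$ a.e. outside $A$. Hence
$$
\int_{\mR^d}|\nabla g|\le\int_{\mR^d}|\nabla^{ac}u|+C\lambda|A|\le C\int_{\mR^d}|\nabla u|,
$$
which gives \eqref{gradb} with $q=1$. The cubes and coefficients of Lemma~\ref{lem-box} satisfy \eqref{dec1} with $q=1$, and they satisfy \eqref{dec2} because a sphere has area at most $C\ell(Q)^{d-1}$ in a cube $Q$. Steps 2 and 3 now apply, with $\nabla^{ac}u(x)$ in place of $\nabla u(x)$, and give \eqref{weak} and \eqref{limT}. Finally, \eqref{limT} implies \eqref{limD}. \proofend

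\section{Divergence almost everywhere}\label{sect-div}

We combine Baire's theorem with random translations, a device taken from the maximal principles of E.~M.~Stein \cite{Stein} and S.~Sawyer \cite{Sawyer}. We write $\|w\|^q=\int(|w|^q+|\nabla w|^q)$. The proof of the next lemma uses only that the kernels $\rho_n(|h|)$ are non-negative and bounded in $L^1(\mR^d)$.

\begin{lemma}\label{lem-div}
Assume that, for all $N\ge1$ and $\eps>0$, there exist a non-negative $w\in W^{1,q}(\mR^d)$ and a set $E$ of positive measure, contained in a ball of radius $2$, such that
\begin{equation}\label{w1}
\|w\|^q+|\{w\ne0\}|\le\eps|E|
\end{equation}
and
\begin{equation}\label{w2}
\sup_{n\ge N}\int_{\mR^d}\frac{w(x+h)^p}{|h|^p}\rho_n(|h|)\,dh\ge1\quad\text{for }x\in E .
\end{equation}
Then \eqref{div} holds for all $u$ in a dense $G_\delta$ subset of $W^{1,q}(\mR^d)$.
\end{lemma}

\noindent{\bf Proof.} For $k\ge1$, let $S_k(u)=\sup_{n\ge k}D_{n,p}(u)^{1/p}$, which is subadditive in $u$, and
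$$
X_k=\Big\{u\in W^{1,q}(\mR^d);\ \big|\{x\in B(0,k);\ S_k(u)(x)\le k\}\big|\ge1/k\Big\}.
$$
A function for which \eqref{div} fails belongs to some $X_k$. By Baire's theorem, it suffices to show that each $X_k$ is closed and has empty interior.

Let $u_i\in X_k$ converge to $u$ in $W^{1,q}(\mR^d)$. Passing to a subsequence, we may assume that $u_i\to u$ a.e. Fatou's lemma gives $S_k(u)\le\liminf_iS_k(u_i)$ a.e. The set of $x\in B(0,k)$ such that $S_k(u_i)(x)\le k$ for infinitely many $i$ has measure at least $1/k$. Hence $u\in X_k$, and $X_k$ is closed.

By density, it remains to approximate a given $u_0\in C^\infty_c(\mR^d)$ by functions outside $X_k$. Since $u_0$ is Lipschitz, $S_k(u_0)$ is bounded by some number $\Lambda$. Take $w$ and $E$ corresponding to $N=k$ and to a small $\eps$. After translating both, we have $E\subset B(0,2)$. If $y_1,\dots,y_J$ are chosen independently and uniformly in $B(0,k+2)$, a given $x\in B(0,k)$ lies in none of the sets $y_i+E$ with probability $(1-|E|/|B(0,k+2)|)^J$. Consequently there exist $J\le C_k/|E|$, with $C_k$ depending only on $k$ and $d$, and points $y_1,\dots,y_J$ such that
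$$
\Big|B(0,k)\setminus\bigcup_{i=1}^J(y_i+E)\Big|<\frac1{2k}.
$$
Set $v=(k+\Lambda+1)\max_iw(\cdot-y_i)$. By \eqref{w1},
$$
\|v\|^q\le(k+\Lambda+1)^qC_k\eps\qquad\text{and}\qquad|\{v\ne0\}|\le C_k\eps .
$$
If $x\in y_i+E$ and $v(x)=0$, then \eqref{w2} gives $S_k(v)(x)\ge k+\Lambda+1$, and so $S_k(u_0+v)(x)>k$. Therefore $u_0+v\notin X_k$ as soon as $C_k\eps<1/(2k)$. Since $\|v\|\to0$ as $\eps\to0$, the lemma follows. \proofend

\medskip
\noindent{\bf Proof of Theorem~\ref{thm1} completed.} Sections~\ref{sect-Sob} and~\ref{sect-BV} show that (i) implies (ii) and (iii), and (iii) implies (iv). Both (ii) and (iv) exclude \eqref{div}. So we need only verify the hypothesis of Lemma~\ref{lem-div} when (i) fails.

Given $N$ and $L>0$, there are then $s,\lambda>0$ such that $E=\{\Phi_{N,s}>\lambda\}$ satisfies
$$
|E|>L\,s^{d-q}\lambda^{-q}.
$$
Let $x\in E$. Then $|x|>2s$, and $|x|-s<1$ by \eqref{rho3}. Hence $s<1$ and $E\subset B(0,2)$. Also $\Phi_{N,s}(x)\le1/|x|$ by \eqref{rho1}, because $t>s$ in \eqref{defPhi}. Hence $s\lambda<1/2$.

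Let $\eta(y)=\min\{1,(3-|y|)_+\}$ and $w(y)=C_1\lambda^{-1}\eta(y/s)$, with $C_1$ to be chosen. Let $x\in E$ and $|x|-s<t<|x|+s$. The sphere $\partial B(x,t)$ has radius $t\in(s,2|x|)$ and meets $B(0,s)$, so it has area at least $cs^{d-1}$ in $B(0,2s)$. It follows that
$$
\sup_{n\ge N}\int_{\mR^d}\frac{w(x+h)^p}{|h|^p}\rho_n(|h|)\,dh\ge c\,C_1^p\lambda^{-p}\,\Phi_{N,s}(x)^p\ge c\,C_1^p .
$$
This is \eqref{w2} for a suitable $C_1=C_1(d,p)$. Since $s<1$ and $s\lambda<1/2$,
$$
\|w\|^q+|\{w\ne0\}|\le C\lambda^{-q}(s^d+s^{d-q})+Cs^d\le C\lambda^{-q}s^{d-q}\le\frac CL|E| .
$$
This is \eqref{w1} when $L$ is large. \proofend

\begin{remark}\label{rem-support}
Suppose that \eqref{rho3} is dropped. Then \eqref{limT}, or equivalently \eqref{limD}, holds for all $u\in W^{1,q}(\mR^d)$ if and only if there are $N$ and $K$ with
$$
|B\cap\{\Phi_{N,s}>\lambda\}|\le Ks^{d-q}\lambda^{-q}\quad\text{for all unit balls }B,\ 0<s<1,\ \lambda>0 .
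$$
For sufficiency, take $\lambda$ in Section~\ref{sect-Sob} or~\ref{sect-BV} so large that all $s_j<1$, which is possible by \eqref{Omega}. Lemma~\ref{lem-sum}, applied on each unit ball, shows that $H$ is finite a.e., and \eqref{Db} follows. For necessity, repeat the argument above with $E=B\cap\{\Phi_{N,s}>\lambda\}$.
\end{remark}

\section{Further results}

\subsection{The range of exponents}

Let $1\le q<p<\infty$, and set
$$
\beta=\frac{p(d-q)}q-(d-1).
$$
Thus $\beta\le0$ if and only if $p(d-q)\le q(d-1)$. For $q<d$, we have $\beta\le1$ if and only if $p\le q^*$. Write $m_n(I)=\int_I\rho_n(t)t^{d-1}dt$ and
$$
\Theta_N(r,s)=\Big(\frac rs\Big)^\beta\sup_{n\ge N}m_n([r-s,r+s])\quad\text{for }r>2s,
$$
with $\Theta_N(r,s)=0$ otherwise. Since $|x|/2<t<2|x|$ in \eqref{defPhi},
\begin{equation}\label{Theta}
c\,\frac{s^{d-q}}{|x|^d}\,\Theta_N(|x|,s)^{q/p}\le\Phi_{N,s}(x)^q\le C\,\frac{s^{d-q}}{|x|^d}\,\Theta_N(|x|,s)^{q/p}.
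\end{equation}
In particular, \eqref{cond} holds if $\Theta_N$ is bounded. Conversely, by considering the annulus $R<|x|<2R$, we see that \eqref{cond} implies
\begin{equation}\label{nec}
\inf_{R<r<2R}\Theta_N(r,s)\le CK^{p/q}\quad\text{for }R>2s>0 .
\end{equation}

\noindent{\bf Proof of Theorem~\ref{thm2}.} The case $p\le q$ occurs only in parts 1 and 3, and there the convergence follows from \cite[Theorem 1]{BN}, recalled in \eqref{limT}. Let $p>q$. By Theorem~\ref{thm1}, we have to decide whether \eqref{cond} holds.

\smallskip
1. If $\beta\le0$, then $\Theta_1\le1$.

\smallskip
2. Here $\beta>0$. Fix $N$, let $R$ be small, and put $s=8R^2$. Each $r\in(R,2R)$ lies in an interval $[1/(n+1),1/n]$ with $n\ge N$, whose length is at most $2r^2\le s$. Hence $m_n([r-s,r+s])=1$ and $\Theta_N(r,s)\ge(8R)^{-\beta}$. So \eqref{nec} fails as $R\to0$.

\smallskip
3. Let $\Lambda$ be the supremum in \eqref{major}. Since $\beta\le1$, Fubini's theorem gives
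$$
\int_R^{2R}\Theta_1(r,s)\,dr\le\frac{2R}s\cdot2s\int_{R/2}^{3R}\sup_n\rho_n(t)\,t^{d-1}\,dt\le12\Lambda R\quad\text{for all }R,s>0 .
$$
Given $s$ and $\lambda$, define $R_0$ by $R_0^d=s^{d-q}\lambda^{-q}$. By \eqref{Theta}, $\Phi_{1,s}(x)>\lambda$ implies $\Theta_1(|x|,s)\ge c(|x|/R_0)^{dp/q}$. We use Chebyshev's inequality on each annulus $2^kR_0\le|x|<2^{k+1}R_0$, $k\ge0$. Since $p>q$, we get
$$
|\{\Phi_{1,s}>\lambda\}|\le CR_0^d+C\Lambda\sum_{k=0}^\infty(2^kR_0)^d\,2^{-kdp/q}\le C(1+\Lambda)R_0^d,
$$
which is \eqref{cond}.

For an arbitrary sequence, \eqref{rho1} and \eqref{rho2} allow us to choose inductively $n_1<n_2<\cdots$ and $\delta_k>0$ such that $\delta_{k+1}<\delta_k/2$ and $m_{n_k}([\delta_{k+1},\delta_k])\ge1-2^{-k}$. An interval $[R,2R]$ meets at most two of the intervals $[\delta_{k+1},\delta_k]$. Therefore $\sum_km_{n_k}([R,2R])\le3$, and $(\rho_{n_k})$ satisfies \eqref{major}.

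\smallskip
4. Here $\beta>1$. Fix $N$. By Lebesgue's differentiation theorem, $\Theta_N(r,s)\to\infty$ as $s\to0$ for a.e. $r$ with $\rho_N(r)>0$. By \eqref{Theta}, $s^{q-d}\Phi_{N,s}^q\to\infty$ on a set of positive measure. This is incompatible with \eqref{cond}, which says that $|\{s^{q-d}\Phi_{N,s}^q>L\}|\le K/L$ for all $s,L>0$. \proofend

\subsection{Rescalings of one profile}\label{sect-dil}

Let $\rho\ge0$ vanish on $(1,\infty)$, with $\int_0^1\rho(t)t^{d-1}dt=1$, and let $\eps_n\in(0,1]$ decrease to $0$. Consider
$$
\rho_n(t)=\eps_n^{-d}\rho(t/\eps_n),\qquad m(I)=\int_I\rho(t)t^{d-1}\,dt .
$$
If $\eps_{n+1}\le\eps_n/2$, then $\sum_nm_n([R,2R])\le1$, so \eqref{major} holds for every $\rho$. When $\eps_n$ decreases slowly, the profile matters.

\begin{proposition}\label{pro1}
Let $1\le q<p<\infty$ and $\eps_{n+1}/\eps_n\to1$. The assertions of Theorem~\ref{thm1} hold if and only if
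\begin{equation}\label{morrey}
\sup_{t>0}\ \sup_{0<\delta<1/2}\ \delta^{-\beta}\,m\big([(1-\delta)t,(1+\delta)t]\big)<\infty .
\end{equation}
\end{proposition}

\noindent{\bf Proof.} If \eqref{morrey} holds, then $\Theta_1$ is bounded. Conversely, assume \eqref{cond}. As $m\le1$, it suffices to consider $\delta<1/8$. Fix $t$ and $\delta$, let $R$ be small, and put $s=4\delta R$. For every $r\in(R,2R)$ there is $n\ge N$ with $|\eps_nt-r|\le\delta r/2$. Then
$$
[(1-\delta)\eps_nt,(1+\delta)\eps_nt]\subset[(1-2\delta)r,(1+2\delta)r]\subset[r-s,r+s].
$$
Hence $\Theta_N(r,s)\ge c\,\delta^{-\beta}m([(1-\delta)t,(1+\delta)t])$ on $(R,2R)$, and \eqref{nec} gives \eqref{morrey}. \proofend

\medskip
For example, let $q<d$, $0<\alpha\le1$, $\eps_n=1/n$, and let $\rho$ be a multiple of $(1-t)^{\alpha-1}\one_{(0,1)}(t)$. Then \eqref{morrey} is equivalent to $\beta\le\alpha$. So \eqref{limD} holds for all $u\in W^{1,q}_{\loc}(\mR^d)$ exactly when
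$$
p\le\frac{q(d-1+\alpha)}{d-q}.
$$

\subsection{The non-radial case}

Let $\kappa_n\ge0$ be functions on $\mR^d$ of integral one which vanish outside $B(0,1)$ and satisfy $\int_{|h|>\delta}\kappa_n\to0$ for every $\delta>0$. Define $D_{n,p}$ and $T_{n,p}$ with $\kappa_n(h)$ in place of $\rho_n(|h|)$. For a measurable set $G\subset B(0,s)$, put
$$
\Psi_{N,s,G}(x)=\frac1{|x|}\Big(\sup_{n\ge N}\int_G\kappa_n(y-x)\,dy\Big)^{1/p}\quad\text{if }|x|>2s,
$$
and $\Psi_{N,s,G}(x)=0$ otherwise. For a bounded measurable set $G$, let $\capa_q(G)$ be the infimum of $\int|\nabla v|^q$ over all $v\in W^{1,q}(\mR^d)$ with $v\ge1$ a.e. on $G$. For $q<d$, $\capa_q(B(0,s))$ is a positive multiple of $s^{d-q}$.

\begin{theorem}\label{thm4}
Let $1\le q<d$ and $q<p<\infty$.
\begin{enumerate}
\item Every $u\in W^{1,q}_{\loc}(\mR^d)$ satisfies \eqref{limT} if and only if there are $N$ and $K$ such that
\begin{equation}\label{condcap}
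|\{\Psi_{N,s,G}>\lambda\}|\le K\lambda^{-q}\capa_q(G)\quad\text{for all }s,\lambda>0\text{ and measurable }G\subset B(0,s).
\end{equation}
Otherwise \eqref{div} holds on a dense $G_\delta$ subset of $W^{1,q}(\mR^d)$.
\item If $q=1$, it suffices to require \eqref{condcap} for $G=B(0,s)$, and then \eqref{limT} holds for every $u\in BV_{\loc}(\mR^d)$.
\item If $q=2$ and $p<2d/(d-2)$, there is a sequence $(\kappa_n)$ which satisfies \eqref{condcap} for the balls $G=B(0,s)$, and for which \eqref{limT} fails for some $u\in W^{1,2}(\mR^d)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.} 1. Assume \eqref{condcap}. Steps 1 and 3 of Section~\ref{sect-Sob} use neither radial symmetry nor $q>1$, so we only have to prove \eqref{Db}. We use Maz'ya's truncation argument \cite{Mazya}. Let $Q\in\cF(A)$. As $b$ vanishes on at least half of $Q$, Poincar\'e's inequality and the extension theorem for cubes give $v_Q\in W^{1,q}(\mR^d)$ with $v_Q=|b|$ on $Q$ and $\int|\nabla v_Q|^q\le C\int_Q|\nabla b|^q$. For $k\in\mZ$, set $G_{Q,k}=Q\cap\{|b|\ge2^k\}$. The function $\min\{1,(2^{1-k}v_Q-1)_+\}$ is admissible for $\capa_q(G_{Q,k})$, and therefore
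$$
\sum_{Q,k}2^{kq}\capa_q(G_{Q,k})\le2^q\sum_{Q,k}\int_{\{2^{k-1}<v_Q<2^k\}}|\nabla v_Q|^q\le C\int_{\mR^d}|\nabla b|^q .
$$
Since $|b|^p\le\sum_{Q,k}2^{(k+1)p}\one_{G_{Q,k}}$ a.e., we have, for $x\notin\Omega$,
$$
D_{n,p}(b)(x)\le C\sum_{Q,k}\frac{2^{kp}}{|x-z_Q|^p}\int_{G_{Q,k}}\kappa_n(y-x)\,dy .
$$
Each term tends to $0$ as $n\to\infty$. For $n\ge N$ it is at most $2^{kp}\Psi_{N,s_Q,G_{Q,k}-z_Q}(x-z_Q)^p$. By \eqref{condcap} and Lemma~\ref{lem-sum}, the sum of these majorants is finite a.e. This proves \eqref{Db}.

Assume now that \eqref{condcap} fails for all $N$ and $K$. Given $N$ and $L$, choose $s,G,\lambda$ such that $E=\{\Psi_{N,s,G}>\lambda\}$ satisfies $|E|>L\lambda^{-q}\capa_q(G)$. As in Section~\ref{sect-div}, $E\subset B(0,2)$, $s<1$, and $s\lambda<1/2$. Moreover $|G|>0$, so $\capa_q(G)>0$ by Sobolev's inequality. Take an admissible $v$ with $0\le v\le1$ and $\int|\nabla v|^q\le2\capa_q(G)$, and let $w=2\lambda^{-1}(2v-1)_+$. Then $w=2/\lambda$ a.e. on $G$, and $|y-x|\le2|x|$ for $y\in G$ and $x\in E$. This gives \eqref{w2} for the kernels $\kappa_n$. By Sobolev's inequality and the bound $\capa_q(G)\le Cs^{d-q}$,
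$$
|\{w\ne0\}|\le C\capa_q(G)^{d/(d-q)}\le Cs^q\capa_q(G).
$$
Hence $\|w\|^q+|\{w\ne0\}|\le C\lambda^{-q}\capa_q(G)\le C|E|/L$, and Lemma~\ref{lem-div} applies.

\smallskip
2. Take $b$ and $\Omega$ as in the proof of Theorem~\ref{thm3}. By \eqref{box}, for $x\notin\Omega$,
$$
D_{n,p}(b)(x)\le C\sum_j\frac{a_j^p}{|x-z_j|^p}\int_{B(z_j,s_j)}\kappa_n(y-x)\,dy,\qquad\sum_ja_js_j^{d-1}<\infty .
$$
The argument of part 1 gives \eqref{Db}, and it uses \eqref{condcap} for balls only.

\smallskip
3. Write $x=(x',x'')\in\mR^2\times\mR^{d-2}$. For each $k\ge2$, choose a finite $4^{-k}$-dense subset $Y_k$ of $\{(a',0);\ 2^{-k-1}\le|a'|\le2^{-k}\}$. Let $(\kappa_n)$ list the normalized characteristic functions of the balls $B(a,4^{-k})$, $a\in Y_k$, in order of increasing $k$.

If $|x''|>2s$, any of these balls which meets $B(-x,s)$ has radius at least $|x''|/2$. Hence
$$
\Psi_{1,s,B(0,s)}(x)\le|x'|^{-1}\min\{1,(2s/|x''|)^{d/p}\}.
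$$
Since $2d/p>d-2$, it follows that
$$
|\{\Psi_{1,s,B(0,s)}>\lambda\}|\le\frac\pi{\lambda^2}\int_{\mR^{d-2}}\min\{1,(2s/|x''|)^{2d/p}\}\,dx''\le C\,\frac{s^{d-2}}{\lambda^2}.
$$
So \eqref{condcap} holds for balls.

Now fix $N$, let $k$ be large, and put $R=2^{-k}$, $s=R/8$, and $G=\{y\in B(0,s);\ |y'|<2R^2\}$. The test function
$$
\min\Big\{1,\frac{\ln_+(s/|y'|)}{\ln(s/(2R^2))}\Big\}\cdot\min\{1,(2-|y''|/s)_+\}
$$
shows that $\capa_2(G)\le CR^{d-2}/k$. If $R/2<|x'|<R$ and $|x''|<s/2$, there is $a\in Y_k$ with $|x'+a'|\le R^2$, and then $x+B(a,R^2)\subset G$. Thus $\Psi_{N,s,G}>1/(2R)$ on a set of measure $cR^d$. Condition \eqref{condcap} would give $c\le CK/k$ for all large $k$, which is impossible. Part 1 completes the proof. \proofend

\begin{remark}
Theorem~\ref{thm4} does not cover non-radial kernels with $p\le q$, where Lemma~\ref{lem-sum} is not available. For radial kernels this range is covered by \cite[Theorem 1]{BN}.
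\end{remark}

\end{document}
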